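# A smooth separation principle without uniform observability, and its event-triggered implementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for an analytic control system to be semiglobally stabilizable by smooth, time-invariant, finite-dimensional output feedback. No observability hypothesis is made. Under a detectability property weaker than input-output-to-state stability, the conditions characterize global stabilizability. Under the same property, every global stabilizer that is locally exponential has an event-triggered implementation with a positive minimum inter-event time. In particular, a bilinear system that is observable at the target and globally stabilizable by smooth state feedback is globally stabilizable by smooth output feedback.

## 1. Introduction

Peralez, Andrieu, Nadri and Serres [1] construct a globally stabilizing event-triggered output feedback for triangular systems whose growth rate is polynomial in the output. The underlying question is which nonlinear systems can be stabilized from their output at all. The main previous answers are the following.

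**With uniform observability**, that is, observability for every input:

- Teel and Praly [2] proved that global state-feedback stabilizability and complete uniform observability give semiglobal output-feedback stabilizability.
- Mazenc, Praly and Dayawansa [3] showed that the global conclusion can fail because of finite escape times.
- Praly and Astolfi [4] obtained the global conclusion by adding detectability of the state norm.

**Without uniform observability**, which is the generic case when there are no more outputs than inputs [5]:

- Sontag [6] characterized regulation of analytic systems by abstract controllers, which need not be differential equations.
- Coron [7] obtained local stabilization by time-periodic feedback.
- Shim and Teel [8] obtained semiglobal practical stabilization by sampled-data feedback.
- Brivadis and Sacchelli [9], for state-affine systems, and Andrieu, Brivadis, Gauthier, Sacchelli and Serres [10], for analytic systems, obtained semiglobal asymptotic stabilization. Their controllers are hybrid, and the zero input must make the system observable.

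Time-invariant results in the second setting concern special classes [12, 13]. Building "a smooth separation principle for systems with observability singularities" is described as an unsolved problem in [11].

We prove such a principle, in necessary and sufficient form, and make it global. We then implement the controllers with a triggering rule of the type used in [1].

Several ingredients are borrowed: probing before steering [6, 7, 8], generic distinguishing inputs and the dimension count behind them [7, 16, 17], norm estimators [14], and their use in uniting controllers [18]. The main new device is a smooth autonomous clock. It replaces switching logic, works from every initial condition, outruns finite escape, and returns to rest.

## 2. Results

Consider the plant

$$\dot x=f(x,u,d),\qquad y=h(x),\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ y\in\mathbb R^p. \tag{1}$$

Here $d(t)\in[-1,1]^l$ is a measurable disturbance, $f$ is locally Lipschitz and affine in $d$, $h$ is $C^1$, $f(0,0,d)=0$ and $h(0)=0$. All stability properties are uniform in $d$. "Smooth" means $C^\infty$, and $B_R$ is the closed ball of radius $R$.

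The plant is **analytic** if there is no disturbance, $f$ is smooth, and $h$ and each $f(\cdot,u)$ are real analytic.

A **controller** is a system
$$\dot z=g(z,y),\qquad u=\kappa(z,y),\qquad z\in\mathbb R^q,$$
with $g,\kappa$ smooth and zero at the origin. It is *locally stabilizing* if the closed-loop origin is asymptotically stable, and *exponential* if that origin is locally exponentially stable. It is *globally stabilizing* if $(x,z)$ obeys a $\mathcal{KL}$ estimate from every initial state. Such an estimate follows from local asymptotic stability together with convergence of every solution [15].

The plant is **semiglobally stabilizable** if, for every $R$, some locally stabilizing controller makes the solutions from $B_R\times\{0\}$ uniformly bounded and uniformly convergent to zero. The controller thus starts at rest.

Two states are **indistinguishable**, written $\xi\sim\xi'$, if every input produces the same output from both as long as both solutions exist. The plant is **observable** if $\xi\sim\xi'$ implies $\xi=\xi'$. The distinguishing input may depend on the pair.

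We use four conditions. The second and third concern plants without disturbance.

- **(L)** A locally stabilizing controller exists.
- **(S)** For all $R,\varepsilon>0$ there are $T>0$ and a continuous map $\xi\mapsto v_\xi$ from $B_R$ to $C([0,T],\mathbb R^m)$ such that $v_0=0$, $v_\xi=v_{\xi'}$ whenever $\xi\sim\xi'$, and $v_\xi$ steers $\xi$ to $|x(T)|<\varepsilon$.
- **(Z)** Every maximal solution with $u\equiv0$ and $y\equiv0$ exists for all $t\ge0$ and tends to zero.
- **(D)** There are a proper positive definite $C^1$ function $V$ and $\alpha,\gamma\in\mathcal K$ such that
$$\nabla V(x)\cdot f(x,u,d)\le-\alpha(|x|)+\gamma(|(u,h(x))|).$$

For an observable plant, (S) follows from global or semiglobal stabilizability by smooth state feedback vanishing at the origin.

Input-output-to-state stability (IOSS) is the estimate $|x(t)|\le\beta(|x(0)|,t)+\gamma_0(\sup_{[0,t]}|(u,y)|)$, with $\beta\in\mathcal{KL}$ and $\gamma_0\in\mathcal K$. It is equivalent to (D) with $\alpha\in\mathcal K_\infty$ [14, Theorem 1]. We allow bounded $\alpha$, as in [21]. This is what admits bilinear systems.

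**Theorem 1.** *Let the plant be analytic.*

*(a) It is semiglobally stabilizable if and only if (L), (S) and (Z) hold.*

*(b) If (D) holds, it is globally stabilizable if and only if (L) and (S) hold.*

*If the controller in (L) has dimension $q$, the resulting controllers have dimension $q+(2n+1)p+3$. If it is exponential, so are they.*

An exponential local controller exists exactly when the linearization is stabilizable and detectable.

**Theorem 2.** *Let (1) satisfy (D) and be semiglobally stabilizable by controllers of bounded dimension. Then it is globally stabilizable. If one of the given controllers is exponential, the global one can be chosen exponential.*

For the event-triggered implementation of a controller $(g,\kappa)$, let $t_0=0$. On $[t_k,t_{k+1})$ set
$$u=\kappa(z(t_k),y(t_k)),\qquad \dot z=g(z(t_k),y(t_k)),\qquad \dot\nu=-\tanh\nu+\sigma(u,y),$$
with $\nu(0)\ge0$, and define
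$$t_{k+1}=\min\{t>t_k:\ (t-t_k)\Lambda(\varrho_k(t))=1\},\qquad \varrho_k(t)=\max_{[t_k,t]}(\nu+|z|). \tag{2}$$
The controller performs one Euler step per event. As in [1], only the trigger monitors $y$ between events.

**Theorem 3.** *Let (1) satisfy (D), and let $(g,\kappa)$ be globally stabilizing and exponential. There are a smooth $\sigma\ge0$ and a continuous nondecreasing $\Lambda\ge1$ such that, under (2), $(x,z,\nu)$ obeys a global $\mathcal{KL}$ estimate. The inter-event times have a positive lower bound on each bounded set of initial conditions.*

**Corollary 4 (separation principle).** *Consider an observable analytic plant with detectable linearization and a smooth globally stabilizing state feedback $k$ with $k(0)=0$. It is semiglobally stabilizable if and only if (Z) holds. It is globally stabilizable if (D) holds.*

**Corollary 5 (bilinear and state-affine systems).** *Let $\dot x=A(u)x+b(u)$, $y=Cx$, with $A,b$ smooth, $b(0)=0$ and $(C,A(0))$ observable. If a smooth state feedback $k$ with $k(0)=0$ is globally stabilizing, then a globally stabilizing controller exists. If $k$ is also locally exponentially stabilizing, Theorem 3 applies.*

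An example is $\dot x_1=(1+u_2)x_2+u_1$, $\dot x_2=x_2+u_2$, $y=x_1$. The input $u_2=-1$ hides an unstable mode, so this plant is neither uniformly observable nor IOSS. Every stabilizing controller must cross that input value when $x_2(0)>1$.

**Corollary 6.** *Let $\dot x_j=x_{j+1}+\varphi_j(t,x)$ for $1\le j\le n$, with $x_{n+1}=u$ and $y=x_1$. Suppose the unknown $\varphi_j$ satisfy $|\varphi_j|\le c(x_1)(|x_1|+\dots+|x_j|)$ for a known continuous $c$. Then one event-triggered controller, depending only on $n$ and $c$, achieves the conclusions of Theorem 3.*

This removes the restriction to polynomial growth of $c$ in [1].

**Proposition 7.** *Theorems 1(b) and 2 become false if $\alpha$ in (D) is only required to be positive definite, even for plants without finite escape times.*

These are existence results, and we do not estimate the size of the gains. Condition (D) is not necessary for global stabilization. We also do not decide (L) in general: Theorem 1 reduces stabilization in the large to that local problem.

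Throughout, $\chi:\mathbb R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

## 3. Steering after one experiment

Call a compact set $Q\subset\mathbb R^j\times[0,\infty)$ **calibrated** if it contains no point with last coordinate zero, except possibly the origin. By compactness, points of $Q$ with small last coordinate are small. The last coordinate will be a measured indicator of the size of the state.

The constructions below rest on the following finite-horizon property. Here $e_1$ is the first basis vector of $\mathbb R^N$.

**(F$_N$)** For every calibrated $Q\subset\mathbb R^n\times[0,\infty)$ and every $\varepsilon>0$, there are $T>0$ and smooth maps $U(t,r,y)\in\mathbb R^m$, $\Phi(t,r,y)\in\mathbb R^N$, vanishing when $(r,y)=0$, such that the solutions of
$$\dot x=f(x,U,d),\quad \dot r=\Phi,\quad x(0)=\xi,\quad r(0)=\omega e_1,\qquad(\xi,\omega)\in Q,$$
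exist and are uniformly bounded on $[0,T]$, and satisfy $|x(T)|\le\varepsilon$.

**Lemma 1.** *Let the plant be analytic, and let $P\subset\mathbb R^{2n}$ be a compact set of distinguishable pairs. There is a finite set $\mathcal A\subset\mathbb R^m$ with the following property. There are arbitrarily short piecewise constant $\mathcal A$-valued inputs, each with $2n+1$ sampling times, for which the output samples distinguish every pair in $P$.*

*Proof.* For $X=(\xi,\xi')$ put $H(X)=|h(\xi)-h(\xi')|^2$. Given a word $(u_1,\dots,u_k)$ of input values, let $\varphi_\theta(X)$ be the pair obtained by applying these values for the times $\theta=(\theta_1,\dots,\theta_k)$. This map is analytic on its open domain.

By approximation, each $X\in P$ is distinguished by a piecewise constant input. So $H(\varphi_\theta X)\ne0$ for some word and some $\theta$. Increasing the durations one after another joins $0$ to this $\theta$ within the domain. Hence the Taylor series of $\theta\mapsto H(\varphi_\theta X)$ at $0$ is nonzero.

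That property is open in $X$. Take a finite cover of $P$ and concatenate its words. This gives one word, of length $k$ say, with the property at every point of an open set $O\supset P$, which we may shrink to be bounded.

Let $J=2n+1$ and choose an open $O'$ with $P\subset O'\Subset O$. For all small $\eta$, the maps $\varphi_\theta$ with $\theta\in(-\eta,\eta)^k$ are defined on $O$, and compositions of at most $J$ of them send $O'$ into $O$. On $O'\times(0,\eta)^{kJ}$ define
$$H_j(X,\theta^1,\dots,\theta^J)=H(\varphi_{\theta^j}\circ\dots\circ\varphi_{\theta^1}X),\qquad 1\le j\le J.$$
With the other variables fixed, $H_j$ is a nonzero analytic function of $\theta^j$. It therefore vanishes to finite order at each zero.

At a common zero of the $H_j$, choose for each $j$ a partial derivative $g_j$ of $H_j$ in $\theta^j$, possibly of order zero, with $g_j=0$ and $\nabla_{\theta^j}g_j\neq0$. Since $g_j$ does not depend on $\theta^i$ for $i>j$, the differentials of the $g_j$ are independent.

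The common zeros are thus covered by countably many submanifolds of dimension $2n+kJ-J=kJ-1$. Their projection to $(0,\eta)^{kJ}$ has measure zero. Any point outside the projection gives the required input, sampled at the end of each of its $J$ blocks. ∎

**Lemma 2.** *An analytic plant satisfying (S) satisfies (F$_N$) with $N=1+(2n+1)p$.*

*Proof.* Let $Q\subset B_R\times[0,\infty)$, and take $T$ and $v_\xi$ from (S). By compactness and continuous dependence, we may multiply all $v_\xi$ by one cutoff so that they vanish near $t=0$.

For the same reason there is $\delta>0$ with the following property. Start within $\delta$ of some $\xi\in B_R$, and apply an input within $2\delta$ of $v_\xi$ in the supremum norm. Then the solution stays in a fixed compact set and ends in $B_\varepsilon$.

By calibration and $v_0=0$, there is $c>0$ such that $\|v_\xi\|\le\delta$ whenever $(\xi,\omega)\in Q$ and $\omega\le4c$.

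The compact set $P=\{(\xi,\xi')\in B_R^2:\|v_\xi-v_{\xi'}\|\ge\delta\}$ consists of distinguishable pairs. Apply Lemma 1, with a duration $\tau$ so short that no input bounded by $\max_{u\in\mathcal A}|u|$ moves a point of $B_R$ by more than $\delta$.

Approximate the probing input in $L^1$ by a smooth input $\pi$ with the same bound. Approximate the samples by averages against smooth kernels $\phi_j$. Take $\pi$ and the $\phi_j$ supported in $(0,\tau)$. For good enough approximations, the continuous map
$$Y(\xi)=\Big(\int_0^\tau\phi_j(t)\,y(t;\xi,\pi)\,dt\Big)_{j=1}^{2n+1}$$
still separates every pair in $P$. So for some $\eta>0$,
$$|Y(\xi)-Y(\xi')|<\eta\ \Longrightarrow\ \|v_\xi-v_{\xi'}\|<\delta .$$

Cover $Y(B_R)$ by finitely many open balls of radius $\eta$ centred at points $Y(\xi_i)$. Take smooth $\psi_i\ge0$ supported in these balls and summing to one on $Y(B_R)$. Take smooth $v_i$, zero for $t\le0$, within $\delta$ of $v_{\xi_i}$ on $[0,T]$. Then $\Psi(t,Y)=\sum_i\psi_i(Y)v_i(t)$ satisfies $\|\Psi(\cdot,Y(\xi))-v_\xi\|\le2\delta$.

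With $r=(\omega,Y)$, use on $[0,\tau+T]$ the system
$$\dot\omega=0,\qquad \dot Y_j=\phi_j(t)y,\qquad u=\chi(\omega/c)\,\pi(t)+\chi\big(\omega/(2c)\big)\,\Psi(t-\tau,Y).$$
Its right-hand sides vanish at $(r,y)=0$, and $|x(\tau)-\xi|\le\delta$. After time $\tau$ the input is within $2\delta$ of $v_\xi(\cdot-\tau)$ in each of three cases:

- If $\omega\ge4c$, the full probe was applied and the input is $\Psi(\cdot-\tau,Y(\xi))$.
- If $2c\le\omega\le4c$, the full probe was applied. The input is a convex combination of $\Psi(\cdot-\tau,Y(\xi))$ and $0$, and $\|v_\xi\|\le\delta$.
- If $\omega\le2c$, the input is zero and $\|v_\xi\|\le\delta$. ∎

## 4. Rounds

In Sections 4 and 5 assume (L) and (F$_N$). Fix a locally stabilizing controller $(g,\kappa)$. Fix $\varepsilon_0>0$ such that its closed-loop solutions from $|(x,z)|\le\varepsilon_0$ are uniformly bounded and converge uniformly. Fix a smooth $\Sigma(u,y,z)\ge0$ with $\Sigma(0)=0$, and add the variable
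$$\dot w=-\tanh w+\Sigma(u,y,z). \tag{3}$$
Whatever the input,
$$w(t_0)\ge0\ \Longrightarrow\ w(t)\ge e^{-(t-t_0)}w(t_0)\quad\text{for } t\ge t_0. \tag{4}$$

A **local motion** is a solution $(x,z,w)$ of (1) and (3) under $(g,\kappa)$. This system is a cascade with a stable origin. Local motions converge uniformly to zero if initially $|(x,z)|\le\varepsilon_0$ and $w$ lies in a bounded set.

A **round** consists of positive constants $a,b,\mu,M,L$ and smooth functions $\ell(t)\in[0,1]$, $U(t,r,y)$ and $\Gamma(t,r,y,w)$, with $\ell$ and $\Gamma$ supported in $0<t<L$. Its **runs** are the solutions of (1), (3) and
$$\begin{aligned}
u&=(1-\lambda)\kappa(z,y)+\lambda U(t,r,y), & \lambda&=\ell(t)\chi(w/b),\\
\dot z&=(1-\lambda)g(z,y)-\lambda\mu z, & \dot r&=\Gamma(t,r,y,w).
\end{aligned}\tag{5}$$
While $w\le b$, the $(x,z,w)$ part of a run is a local motion.

**Lemma 3.** *For every calibrated $Q\subset\mathbb R^{n+q}\times[0,\infty)$ and $b_*>0$ there is a round with $2a\le b\le b_*$ whose runs from $Q\times\mathbb R^N$ satisfy:*

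1. *they exist for all $t\ge0$, $w\le M$, and $(x,z,w)\to0$;*
2. *$w(t)\le a$ for $t\ge L-1$;*
3. *if $w(t_0)\le2a$, then $w(t)\le b$ for all $t\ge t_0$.*

*Moreover, there is a constant $C$ such that $r\cdot\Gamma\le C|r|$ whenever $|r|\ge|w|$.*

*Proof.* **Steering.** Apply (F$_N$) to the projection of $Q$ on $(x,w)$, with $\varepsilon=\varepsilon_0/4$. This gives $T$, $U^0$ and $\Phi$. Cut $\Phi$ off away from the resulting trajectories so that it is bounded. Choose $\mu$ with $e^{-\mu T}|z|\le\varepsilon_0/4$ on $Q$.

On $[0,T]$, consider the $(x,z)$ equations of (5) with $U=U^0$, together with $\dot r=\ell\Phi$. For the moment let $\lambda$ and $\ell$ be arbitrary measurable functions with values in $[0,1]$. By Gronwall's inequality there is $\delta\in(0,T/2)$ such that the solutions stay in a fixed compact set and end in $|(x,z)|\le\varepsilon_0$ in both of the following cases:

- **(A)** The initial value of $(x,z,r)$ is within $\delta$ of $(\xi,\zeta,\omega e_1)$ for some $(\xi,\zeta,\omega)\in Q$, and $\lambda=\ell=1$ on $[\delta,T-\delta]$.
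- **(B)** The initial value is within $2\delta$ of zero, and $\lambda,\ell$ are arbitrary.

For (A), compare with the solution having $\lambda=\ell\equiv1$ and the same disturbance, which ends in $|(x,z)|\le\varepsilon_0/2$. For (B), the origin is an equilibrium for all $\lambda,\ell,d$.

By calibration, choose $c>0$ such that points of $Q$ with $w\le c$ have norm at most $\delta$.

**Loading $r$.** Put $\delta'=\delta/4$. Choose $\tau>0$ so that local motions from $Q$ move by at most $\delta'$ in time $\tau$. Let $\phi\ge0$ be smooth and supported in $(0,\tau)$, with $\int\phi\ge\delta'^{-2}$. Let $\ell$ be supported in $(\tau,\tau+T)$ and equal to one on $[\tau+\delta,\tau+T-\delta]$. Set
$$U=U^0(t-\tau,r,y),\qquad \Gamma=-\phi(t)|r-we_1|^2(r-we_1)+\ell(t)\Phi(t-\tau,r,y),$$
$$b=\min\{b_*,\ \tfrac12ce^{-\tau-T}\}.$$
The bound on $r\cdot\Gamma$ follows because $\Phi$ is bounded.

On $[0,\tau]$ let $E=r-w(0)e_1$. Wherever $|E|\ge2\delta'$, we have $|r-we_1|\ge|E|/2$ and $E\cdot(r-we_1)\ge|E|^2/2$. Hence $\frac d{dt}|E|^{-2}\ge\phi/4$ there. It follows that $|E(\tau)|\le2\delta'$, whatever $r(0)$ is. So at time $\tau$, the point $(x,z,r)$ is within $\delta$ of $(x(0),z(0),w(0)e_1)$.

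If $w(0)\ge c$, then (4) gives $w\ge2b$ on $[0,\tau+T]$. Thus $\lambda=\ell$, and (A) applies on $[\tau,\tau+T]$. If $w(0)<c$, then (B) applies.

In both cases, at time $\tau+T$ we have $|(x,z)|\le\varepsilon_0$ and a uniform bound on $w$. Afterwards the run is a local motion. This proves property 1, with convergence uniform over all runs.

**Thresholds.** Choose $T'$ such that all runs have $w\le b$ for $t\ge T'$. By stability and calibration, choose $c'\in(0,b]$ such that local motions from $Q\cap\{w\le c'\}$ have $w\le b$ forever. By uniqueness, the runs from those points follow these local motions.

Put $2a=c'e^{-T'}$. If $w(t_0)\le2a$, then either $t_0\ge T'$ or, by (4), $w(0)\le c'$. Both alternatives give property 3. Finally, uniform convergence gives $L>\tau+T+1$ satisfying property 2. The constants $a$ and $L$ do not enter (5), so these choices are not circular. ∎

## 5. The time-invariant controller

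Take one round or a sequence of rounds, indexed by $k\ge1$, given by Lemma 3 for calibrated sets $Q_k$. Require $b_1\le1$ and $b_{k+1}\le a_k$. Place them in increasing order on disjoint, locally finite intervals $[s_k,s_k^+]\subset(0,\infty)$, where $s_k^+=s_k+L_k$. Choose smooth functions of a clock variable $s\in\mathbb R$ as follows:

- $a(s)>0$ is nonincreasing and equals $a_k$ on $[s_k,s_k^+]$.
- $\iota(s)\in[0,1]$ equals $1$ near $0$ and equals $0$ for $s\ge s_1$.
- $G(s)=s$ for $s\le0$, $G'\ge1$, and $G(s_k)\ge M_k$.

With $\lambda_k=\ell_k(s-s_k)\chi(w/b_k)$, the controller has state $(z,w,r,s)$ and equations
$$\begin{aligned}
u&=\kappa(z,y)+\sum_k\lambda_k\big(U_k(s-s_k,r,y)-\kappa(z,y)\big),\\
\dot z&=g(z,y)-\sum_k\lambda_k\big(g(z,y)+\mu_kz\big),\\
\dot w&=-\tanh w+\Sigma(u,y,z),\\
\dot r&=-\iota(s)r+\sum_k\Gamma_k(s-s_k,r,y,w),\\
\dot s&=\chi\Big(\frac w{a(s)}\Big)-\Big(1-\chi\Big(\frac w{a(s)}\Big)\Big)s+2\Sigma(u,y,z)\,\chi(w-G(s)).
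\end{aligned}\tag{6}$$
The clock rewinds when $w$ is small and runs at unit speed when $w$ is moderate. It skips ahead when $w$ is too large for the current round.

The controller is smooth and has dimension $q+N+2$. Near the origin the closed loop consists of a local motion together with $\dot r=-r$ and $\dot s=-s$. So (6) is locally stabilizing, and it is exponential if $(g,\kappa)$ is.

By the last assertion of Lemma 3, $r$ cannot escape in finite time while $w$ and $s$ are bounded. Also, $s\to0$ implies $r\to0$.

**Lemma 4.** *If a closed-loop solution has $s=s_k$ and $(x,z,w)\in Q_k$ at some time, then it exists forever and tends to the origin.*

*Proof.* Call that time $0$. Take the run of round $k$ with the same initial data and disturbance. Let $t_0\le L_k-1$ be its first time with $w\le2a_k$. Up to $t_0$, the run together with $s=s_k+t$ solves the closed loop, because $2a_k\le w\le M_k\le G(s)$ on $[0,t_0)$.

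After $t_0$, the run is a local motion with $w\le b_k\le1$. Drive the $s$ and $r$ equations of (6) by this local motion. Then $s$ stays nonnegative and the last term of $\dot s$ vanishes, so $\dot s\le1$. Hence $s\le s_k^+-1$ up to time $L_k-1$. From then on $w\le a_k\le a(s)$, so $\dot s=-s$.

Thus $s<s_k^+$ always, and every $\lambda_j$ vanishes after $t_0$. The trajectory just constructed therefore solves the closed loop. By uniqueness it is the given solution, and it tends to zero. ∎

## 6. Proof of Theorem 1(a)

**Necessity.** Condition (L) is immediate.

For (S), take a controller for $B_R$ and let $v_\xi$ be the closed-loop input from $(\xi,0)$. It depends continuously on $\xi$ on bounded time intervals, and $v_0=0$. If $\xi\sim\xi'$, then applying $v_\xi$ from $\xi'$ produces the same output. It therefore produces the closed-loop solution from $(\xi',0)$, so $v_\xi=v_{\xi'}$. Uniform convergence supplies $T$.

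For (Z), a solution with $u\equiv0$ and $y\equiv0$, together with $z\equiv0$, is a closed-loop solution for every controller. Take $R\ge|x(0)|$.

**Sufficiency.** Lemma 2 gives (F$_N$). Fix $R$, put $\Sigma=|y|^2$, and consider the local motions from $(\xi,0,0)$ with $\xi\in B_R$.

If such a motion has $w\equiv0$, then $y$, $z$ and $u$ vanish identically, and it converges by (Z). So every $\xi\in B_R$ has a compact neighbourhood of one of two kinds:

- the motions from it are uniformly bounded and converge uniformly to zero;
- the motions from it exist up to a common time $t_\xi$, and $w(t_\xi)$ has a positive lower bound.

Take a finite cover. Choose $a_0\in(0,1)$ with $3a_0$ below all these lower bounds, and stop each motion when $w$ first equals $3a_0$. The stopped motions lie in a compact set. Those not yet stopped at time $t$ tend to zero uniformly as $t\to\infty$.

Let $Q_1$ be the closure of the set consisting of the origin and all points $(x,z,w)(t)$ of stopped motions with $w(t)\ge a_0e^{-t}$. Along such points, $w\to0$ forces $t\to\infty$. Hence $Q_1$ is calibrated.

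Let $C>0$ bound $|y|^2$ on the stopped motions. Use (6) with a single round for $Q_1$, and with
$$b_1\le a_0,\qquad s_1=a_0/(2C),\qquad a(s)=a_0\ \text{ for } s\le0.$$

Start from $\xi\in B_R$ with the controller at rest. Then $s\ge0$, and $(x,z,w)$ is a local motion until $s$ reaches $s_1$. During this period $w<3a_0$. Indeed, rising from $2a_0$ to $3a_0$ would take time at least $a_0/C>s_1$, during which $\dot s\ge1$.

If $s$ never reaches $s_1$, the motion is never stopped, so it converges. Then $s$ and $r$ tend to zero too.

Otherwise $s$ first reaches $s_1$ at some time $t$. The clock has left zero, so $w>a_0$ at an earlier time. By (4), $w(t)\ge a_0e^{-t}$. Hence $(x,z,w)(t)\in Q_1$, and Lemma 4 applies.

The compact set $B_R\times\{0\}$ thus lies in the basin of an asymptotically stable equilibrium, so it is attracted uniformly. ∎

## 7. Proof of Theorems 1(b) and 2

Necessity in Theorem 1(b) follows from Theorem 1(a). For sufficiency, Lemma 2 gives (F$_N$).

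In Theorem 2, (L) is immediate. Property (F$_N$) holds because we can run a semiglobal controller in the last $N-1$ coordinates of $r$, which start at zero.

It therefore suffices to show that **(D), (L) and (F$_N$) imply global stabilizability.** We first normalize (D) by a rescaling in the style of [19].

**Lemma 5.** *Under (D) there are a proper positive definite $C^1$ function $V$ and a smooth $\sigma\ge0$ with $\sigma(0,0)=0$ such that*
$$\dot V\le-4\min(V,1)+\sigma(u,y). \tag{7}$$

*Proof.* Put $\varpi=|(u,y)|$. Write (D) as $\dot V_0\le-\alpha(V_0)+\gamma(\varpi)$, with $\alpha\in\mathcal K$ and $\gamma\in\mathcal K_\infty$. Replace $\alpha(v)$ by the smaller function $\int_0^{\min(v,1)}\min(\alpha,1)$. Now $\alpha'\le1$ on $[0,1]$, and $\alpha$ is constant on $[1,\infty)$.

On $(0,1]$ let $\psi(v)=\exp(-\int_v^18/\alpha)$. Then $\psi(0^+)=0$, and $\psi'=8\psi/\alpha$ is increasing. Put
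$$\theta(v)=\left(\frac{\gamma^{-1}(\alpha(v)/2)}{\gamma^{-1}(\alpha(1)/2)}\right)^2,\qquad \rho(v)=\int_0^v\theta(t)\,\psi'(\min(t,1))\,dt .$$
The function $\rho$ is $C^1$ and of class $\mathcal K_\infty$. On $(0,1]$ we have $\rho\le\theta\psi=\rho'\alpha/8$, and on $[1,\infty)$ we have $\rho'\alpha=8$. So $V=\rho(V_0)$ satisfies
$$\dot V\le-4\min(V,1)+\rho'(V_0)\big(\gamma(\varpi)-\alpha(V_0)/2\big).$$
When the last term is positive, $\theta(V_0)$ is at most a constant times $\varpi^2$. That term is therefore at most a constant times $\varpi^2\gamma(\varpi)$. Take $\sigma$ to be $\varpi^2$ times a large enough smooth positive function. ∎

Put
$$\mathcal V=V(x)+|z|^2,\qquad \Sigma=\sigma(u,y)+5|z|^2+|g(z,y)|^2.$$
Along (6) we have $\frac d{dt}|z|^2\le|z|^2+|g|^2$, so
$$\dot{\mathcal V}\le-4\min(\mathcal V,1)+\Sigma. \tag{8}$$

**Construction.** Start with $s_1^-=1$ and $G(s)=s$ for $s\le1$. Given $s_k^-$ and $G$ up to that point, put
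$$W_k=G(s_k^-)+2,\qquad Q_k=\{(x,z,w):\ \mathcal V\le2w,\ w\le W_k+1\}.$$
This set is calibrated. Let $C_k>0$ bound $\Sigma(\kappa(z,y),y,z)$ on $Q_k$. Take a round for $Q_k$ subject to the requirements of Section 5, and set
$$s_k=s_k^-+\frac1{2C_k},\qquad s_k^+=s_k+L_k,\qquad s_{k+1}^-=s_k^++1.$$
Extend $G$ to $s_{k+1}^-$ by letting $G'$ be $1$ plus a nonnegative smooth bump in $(s_k^-,s_k)$, large enough that $G(s_k)\ge M_k$. Take $a(s)=a_k$ on $[s_k^-,s_k^+]$, and $a(s)=a_1$ for $s\le s_1^-$.

Consider any maximal closed-loop solution. If $\Sigma$ is integrable on a bounded time interval, then $w$, $\mathcal V$, $s$ and $r$ are bounded there, so the solution continues. By (3), this applies in particular when $w$ is bounded above. We show that the solution tends to zero.

**Step 1: either the solution converges, or eventually $\mathcal V\le2w$.**

Let $H=\mathcal V-2w$. Where $H\ge0$ we have $\tanh w\le\min(\mathcal V,1)$, so (3) and (8) give
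$$\dot H\le-2\min(\mathcal V,1)-\Sigma .$$
Thus $\{H\le0\}$ is forward invariant.

Suppose $H>0$ throughout. Then $\Sigma$ and $\min(\mathcal V,1)$ are integrable. The solution exists forever, and (3) and (8) give $w\to0$ and $\mathcal V\to0$.

If $w$ were ever positive, (4) would give $w\ge ce^{-t}$ from then on, with $c>0$. For large $t$ we would have $\dot H\le-2\mathcal V=-2H-4w$, and hence $\frac d{dt}(e^{2t}H)\le-4ce^t$. This contradicts $H>0$.

So $w\le0$ always. Then $u=\kappa(z,y)$ and $\Sigma\to0$, so $\dot s=-s+o(1)$. The whole state tends to zero.

From now on assume $\mathcal V\le2w$. In particular $w\ge0$.

**Step 2: eventually $w\le G(s)+2$.**

Let $B=w-G(s)-2$. Where $B\ge0$, either $s\le-1$ or $w\ge1\ge2a(s)$. In both cases $\dot s\ge1+2\Sigma$, so
$$\dot B\le-1-\Sigma.$$
Thus $\{B\le0\}$ is forward invariant. While $B>0$, both the elapsed time and $\int\Sigma$ are bounded by the initial value of $B$. The solution cannot escape during that period, so it enters $\{B\le0\}$.

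From now on assume also $w\le G(s)+2$.

**Step 3: convergence.**

Let $k\ge1$ be the least index such that $s\le s_k^-$ at some remaining time, and start from such a time.

*Suppose $s$ later reaches $s_k$.* Consider the time interval that ends at its first arrival at $s_k$ and begins at its last preceding visit to $s_k^-$. On this interval $(x,z,w)$ is a local motion, and initially $w\le W_k$. Rising from $W_k$ to $W_k+1$ would take time at least $1/C_k$, during which $\dot s\ge1$. This is impossible, since $s_k-s_k^-=1/(2C_k)$. So $(x,z,w)\in Q_k$ on arrival, and Lemma 4 applies.

*Suppose $s$ never reaches $s_k$.* Then $w$ is bounded, so the solution exists forever. Put $j=\max(k-1,1)$. Minimality of $k$ gives $a(s)\le a_j$.

We cannot have $w\ge2a(s)$ forever, since then $\dot s\ge1$. So at some time $w\le2a_j$, and at that time $(x,z,w)\in Q_j$. By properties 1 and 3 of Lemma 3, the local motion from this point has $w\le b_j$ forever and converges. For $s<s_k$ and $w\le b_j$, every $\lambda_i$ vanishes. Our solution therefore follows this local motion. Since $a(s)\ge a_k$, we get $\dot s=-s+o(1)$, and $s$ and $r$ tend to zero.

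Every solution converges and the origin is locally asymptotically stable. Hence (6) is globally stabilizing. ∎

## 8. Proof of Theorem 3

Take $V$ and $\sigma$ from Lemma 5, and $\underline\alpha\in\mathcal K_\infty$ with $\underline\alpha(|x|)\le V(x)$. With $X=(x,z)$, write the sampled loop as $\dot X=F(X,X(t_k),d)$.

The continuous loop $\dot X=F(X,X,d)$ is globally asymptotically and locally exponentially stable. So its solutions satisfy $|X(t)|\le C(|X_0|)|X_0|e^{-2\eta t}$ for some $\eta>0$ and some nondecreasing $C$. Using these solutions, define
$$W(X_0)=\sup_{t\ge0,\ d}e^{\eta t}|X(t)|.$$
Then $|X|\le W(X)\le C(|X|)|X|$, and $W$ decays at rate $\eta$ along the continuous loop. On each ball the supremum can be restricted to a bounded time interval, so $W$ is locally Lipschitz.

Let $K(R)\ge1$ be a continuous nondecreasing Lipschitz bound on $B_{R+1}$ for $W$, and for $F$ in each of its first two arguments. Put
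$$R(\varrho)=\underline\alpha^{-1}(2\varrho+1)+\varrho,\qquad \Lambda(\varrho)=6K(R(\varrho))+\frac8\eta K(R(\varrho))^3 .$$

Fix $t\in[t_k,t_{k+1})$, and write $\varrho=\varrho_k(t)$ and $K=K(R(\varrho))$. Suppose that
$$|X|\le R(\varrho)\quad\text{on }[t_k,t]. \tag{9}$$
The error $e=\max_{[t_k,t]}|X-X(t_k)|$ satisfies $e\le(t-t_k)K(2|X(t)|+3e)$. By (2), $(t-t_k)K\le1/6$, so $e\le4(t-t_k)K|X(t)|$. Hence, for almost every $t$ at which (9) holds,
$$\dot W\le-\eta W+K^2e\le-\tfrac\eta2W. \tag{10}$$

Let $E=V(x(0))$. By (7), $V-\nu$ decreases at rate at least $3$ whenever it exceeds $1$. Therefore
$$V(x(t))\le\nu(t)+\max(1,E-t).$$
If $\varrho+1\ge E-t_k$, this gives (9). Otherwise $E>1$, $t<E$ and $|X(t)|\le R(E)$.

So (10) holds almost everywhere when $E\le1$. In general it holds outside the region $\{t<E,\ |X|\le R(E)\}$. It follows that
$$|X(t)|\le C'(|X(0)|)\,|X(0)|\,e^{-\eta t/2}$$
on the interval of existence, for some nondecreasing $C'$.

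Since $t-t_k\le1$, the signal $\sigma(u,y)$ has a bound of the same form. Thus $\nu$ obeys a $\mathcal{KL}$ estimate in terms of $|X(0)|+\nu(0)$. All the $\varrho_k$ are bounded by some $\bar\varrho$ that depends only on a bound for the initial condition. Hence $t_{k+1}-t_k\ge1/\Lambda(\bar\varrho)$, and the solution exists forever. ∎

## 9. The corollaries and the counterexample

**Proof of Corollary 4.** The inputs generated by $k$ give (S). Let $(A,C)$ be the state and output matrices of the linearization, and choose $K_o$ with $A+K_oC$ Hurwitz. Use the local controller
$$\dot z=f(z,k(z))+K_o(h(z)-y),\qquad u=k(z).$$
Near the origin the error $z-x$ decays exponentially. The $z$ equation is the asymptotically stable state-feedback loop, perturbed by $O(|z-x|)$. This gives (L), as in [20], and the controller is exponential if $k$ is locally exponentially stabilizing. Apply Theorem 1. ∎

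**Proof of Corollary 5.** The plant is analytic, and the zero input distinguishes all states. Choose $K_o$ and $P>0$ with $(A(0)+K_oC)^\top P+P(A(0)+K_oC)=-I$. For $V=\log(1+x^\top Px)$ and some constant $c$,
$$\dot V\le-\frac{|x|^2}{1+|P||x|^2}+c\big(|y|+|A(u)-A(0)|+|b(u)|\big).$$
This gives (D). Apply Corollary 4 and its proof. ∎

**Proof of Corollary 6.** Enlarge $c$ to a smooth positive function. Every solution then solves a plant of the form (1) with $\varphi_j=d_j\,c(x_1)\sum_{i\le j}|x_i|$.

Let $(A,B,C)$ be the integrator chain, and choose $K_c,K_o$ with $A+BK_c$ and $A+K_oC$ Hurwitz. For $L\ge1$ put $\bar x_j=x_j/L^{j-1}$. Then
$$\dot{\bar x}=LA\bar x+L^{1-n}Bu+\bar\varphi,\qquad|\bar\varphi|\le n\,c(y)|\bar x|.$$

*Semiglobal stabilization.* Use the $n$-dimensional controller
$$\dot z=L\big[(A+BK_c)z+K_o(Cz-y)\big],\qquad u=L^nK_cz.$$
The linear part of the $(\bar x,z)$ system is $L$ times a fixed Hurwitz matrix. Given $Y$, for large $L$ a fixed quadratic Lyapunov function decays exponentially while $|y|\le Y$. From $B_R\times\{0\}$ this gives $|y|\le C_0R$, with $C_0$ independent of $L$. Taking $Y>C_0R$ yields exponential semiglobal controllers of dimension $n$.

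*Detectability.* Write $LA\bar x=L(A+K_oC)\bar x-LK_oy$. Fix $t$, put $Y=\sup_{[0,t]}|y|$, and take $L=L(Y)$ for a large enough continuous nondecreasing function $L(\cdot)$. A quadratic Lyapunov function for $A+K_oC$ gives
$$|\bar x(t)|\le C_1\Theta,\qquad \Theta=e^{-\eta t}|x(0)|+Y+\sup_{[0,t]}|u|,$$
with $C_1,\eta>0$ independent of $L$. Since $Y\le\Theta$, we obtain $|x(t)|\le C_1L(\Theta)^{n-1}\Theta$. This implies IOSS, so (D) holds by [14, Theorem 1].

Apply Theorems 2 and 3. ∎

**Proof of Proposition 7.** Consider
$$\dot x=u,\qquad y=h(x)=(\sin x,\ \sin\sqrt2x).$$
The map $h$ has no nonzero period, so the plant is observable. The state feedback $u=-x$ gives (S), and $u=-y_1$ gives (L). Since $h$ vanishes only at $0$, (Z) holds. By Theorem 1(a), the plant is semiglobally stabilizable by controllers of fixed dimension.

For $V=\log(1+x^2)$ we have $\dot V\le-|h(x)|+|u|+|y|$. This is (D) with the positive definite rate $|h|$.

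Suppose a globally stabilizing controller exists. Choose integers $k_j\to\infty$ with $\operatorname{dist}(\sqrt2k_j,\mathbb Z)\to0$, and put $\xi_j=2\pi k_j$. Then $\sup_x|h(x+\xi_j)-h(x)|\to0$.

In the coordinate $x-\xi_j$, the closed-loop solution from $(\xi_j,0)$ is a solution from the origin subject to a measurement error. That error tends to zero uniformly as $j\to\infty$. An asymptotically stable equilibrium of a smooth system is stable under small persistent perturbations. So for large $j$ we have $|x(t)-\xi_j|\le1$ for all $t$, which contradicts convergence to zero. ∎

This obstruction differs from that of [3]. No solution escapes in finite time. Instead, distant states imitate the origin arbitrarily well.
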